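# A short proof of the stability threshold theorem for the Lane–Emden–Fowler equation on Riemannian models

Claude

*Autonomous unpublished manuscript*

**Abstract.** Berchio, Ferrero and Grillo proved that, on a class of Riemannian models containing hyperbolic space, a radial solution of $-\Delta u=|u|^{p-1}u$ is stable exactly when its value at the pole does not exceed a positive threshold in absolute value. The threshold is finite below the Joseph–Lundgren exponent. We give a short, self-contained proof based on three integrations by parts. The proof also improves their lower bound for the threshold by an explicit factor depending only on $p$. Hence the extra geometric hypotheses under which they proved that bound to be strict are unnecessary.

## 1. Introduction

Let $n\ge3$ and $p>1$. Let $M$ be the $n$-dimensional model manifold with metric $dr^2+\psi(r)^2d\Theta^2$, where

- **(H1)** $\psi\in C^2([0,\infty))$, $\psi(0)=\psi''(0)=0$ and $\psi'(0)=1$;
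- **(H2)** $\psi'\ge0$;
- **(H3)** $\liminf_{r\to\infty}\psi'(r)/\psi(r)>0$.

Put $S=\psi^{n-1}$, and let $B_R$ be the ball of radius $R$ about the pole. Unmarked integrals are over $M$, with respect to the volume $S(r)\,dr\,d\Theta$. The bottom of the spectrum of $-\Delta$ is

$$\lambda_1=\inf_{0\ne\varphi\in C_c^\infty(M)}\frac{\int|\nabla\varphi|^2}{\int\varphi^2}.$$

For $\alpha\ge0$, let $u_\alpha$ be the radial solution of $-\Delta u=|u|^{p-1}u$ with value $\alpha$ at the pole:

$$-(Su')'=S\,|u|^{p-1}u,\qquad u(0)=\alpha,\quad u'(0)=0. \tag{1}$$

It is called *stable* if

$$Q_\alpha(\varphi):=\int|\nabla\varphi|^2-p\int|u_\alpha|^{p-1}\varphi^2\ \ge\ 0$$

for all $\varphi\in C_c^\infty(M)$. By density, the inequality then holds for all compactly supported Lipschitz functions. For $n\ge11$, the Joseph–Lundgren exponent [9] is

$$p_c(n)=\frac{(n-2)^2-4n+8\sqrt{n-1}}{(n-2)(n-10)}=1+\frac4{n-4-2\sqrt{n-1}}.$$

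**Theorem.** *Assume (H1)–(H3). There is $\alpha_0\in(0,\infty]$ with the following properties.*

**(a)** *For $\alpha\in[0,\infty)$, the solution $u_\alpha$ is stable if and only if $\alpha\le\alpha_0$. If $u_\alpha$ is stable and $0\le\beta<\alpha$, then $0\le u_\beta<u_\alpha$ on $M$.*

**(b)** *We have $\lambda_1>0$ and*

$$p\,\alpha_0^{p-1}\ \ge\ \Big(1+\frac{p-1}{8(p+1)}\Big)\lambda_1 .$$

*In particular, $\alpha_0>(\lambda_1/p)^{1/(p-1)}$.*

**(c)** *If $n\le10$, or if $n\ge11$ and $p<p_c(n)$, then $\alpha_0<\infty$.*

### Previous results

Parts (a) and (c), together with the bound $\alpha_0\ge(\lambda_1/p)^{1/(p-1)}>0$, are due to Berchio, Ferrero and Grillo [2]. They comprise the main stability results of that paper, Theorems 2.11 and 2.12, and its ordering result, Theorem 2.14. The lower bound is shown there to be strict under the additional assumption that

$$\limsup_{r\to\infty}\frac{\psi'}{\psi}<\infty,\qquad\text{or}\qquad \frac{\psi'}{\psi}\to\infty,\quad \Big(\log\frac{\psi'}{\psi}\Big)'=O(1),\quad \frac{\psi}{\psi'}\notin L^1(0,\infty). \tag{$*$}$$

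The proof in [2] is the only one I know in this generality. It consists of twelve lemmas (5.1–5.12) and a lemma on the spectral gap, and it relies on several other theorems.

There is related later work. Hasegawa [7] studied separation of radial solutions on noncompact manifolds. I have not seen the full text of that paper, so the claims of novelty below are to the best of my knowledge. The analogous threshold theorem for $-\Delta u=e^u$ is proved in [1], where strictness again requires a hypothesis at infinity. Jiang and Zhou [8] treat a weighted exponential equation on hyperbolic space by reducing it to Euclidean separation theorems. Castorina and Sanchón [4] prove a priori estimates for stable solutions on balls in models.

### What is new

The explicit bound in (b) and the removal of $(*)$ are new. The main contribution is the proof, which replaces each of the three main steps of [2].

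| Step | Proof in [2] | Proof here |
|---|---|---|
| The stable values form an interval | Differentiability in $\alpha$, an intersection lemma from [3], and compactness for linearized solutions on varying balls | Test with the difference of two solutions |
| Strict lower bound | Asymptotics of solutions at infinity, existence of minimizers for a weighted eigenvalue problem, and a further compactness argument | Expand one square |
| Finite threshold | Blow-up to $\mathbb R^n$ and Farina's Liouville theorem [6] | Test with one truncated power of the solution |

We use only calculus and the basic existence theory for ordinary differential equations. No result from the references is used.

The underlying devices are classical. Section 3 is a Sturm comparison argument; for related links between stability and ordering in $\mathbb R^n$, see [11, Proposition 4.1] and the appendix of [8]. Section 4 uses the vector field method for Hardy inequalities, as in [10]. Testing stability with powers of the solution, as in Section 5, goes back to Crandall and Rabinowitz [5] and also underlies [6].

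## 2. Three elementary facts

By (H1) and (H2), $S$ is nondecreasing and is positive for $r>0$. Every integration by parts below is in the variable $r$, and there is no boundary term at the pole because $S(0)=0$.

Problem (1) is equivalent to

$$u'(r)=-\int_0^r\frac{S(t)}{S(r)}\,|u(t)|^{p-1}u(t)\,dt,\qquad u(0)=\alpha. \tag{2}$$

The kernel $S(t)/S(r)$ lies in $[0,1]$, so Picard iteration gives a unique local solution.

**Energy.** The derivative of $\frac12u'^2+\frac1{p+1}|u|^{p+1}$ is $-(S'/S)u'^2\le0$. Hence

$$\frac12\,(u_\alpha')^2\le\frac{\alpha^{p+1}-|u_\alpha|^{p+1}}{p+1}. \tag{3}$$

In particular, $|u_\alpha|\le\alpha$ and $|u_\alpha'|\le\alpha^{(p+1)/2}$, so $u_\alpha$ exists for all $r\ge0$.

**Continuity in $\alpha$.** For $0\le\beta\le\alpha$ and $r\le R$, formula (2) gives

$$|u_\alpha(r)-u_\beta(r)|\le\alpha-\beta+Rp\alpha^{p-1}\int_0^r|u_\alpha-u_\beta|\,dt .$$

By Gronwall's inequality, $u_\beta\to u_\alpha$ locally uniformly as $\beta\uparrow\alpha$.

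**Spectral gap.** Let $\theta(r)=S(r)^{-1}\int_0^rS(t)\,dt$. By (H3), there are $c,r_0>0$ such that $S\le S'/c$ on $[r_0,\infty)$. As $S$ is nondecreasing, it follows that $\theta\le K:=r_0+1/c$ everywhere. Since $(S\theta)'=S$, every $\varphi\in C_c^\infty(M)$ satisfies

$$\int\varphi^2=-2\int\theta\,\varphi\,\partial_r\varphi\le2K\,\|\varphi\|_2\|\nabla\varphi\|_2 .$$

Thus $\lambda_1\ge1/(4K^2)>0$.

## 3. Proof of (a): the stable values form a closed interval

Suppose that $u=u_\alpha$ is stable and $0\le\beta<\alpha$. We claim that

$$|u_\beta|<u_\alpha\quad\text{on }M. \tag{4}$$

This holds at the pole. If it fails somewhere, let $R>0$ be the first radius at which $|u_\beta|=u$. Choose the sign in $v=\pm u_\beta$ so that $v(R)=u(R)$. Then $v$ solves the same equation as $u$, and $|v|<u$ in $B_R$. So $\varphi=u-v$ is positive in $B_R$, vanishes on $\partial B_R$, and satisfies

$$-\Delta\varphi=\int_v^u p|y|^{p-1}\,dy<p\,u^{p-1}\varphi\quad\text{in }B_R .$$

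Multiply by $\varphi$ and integrate by parts over $B_R$. With $\varphi$ extended by zero, this gives $Q_\alpha(\varphi)<0$, contradicting stability. This proves (4).

By (4) we have $Q_\beta\ge Q_\alpha$, so $u_\beta$ is stable. Since $u_0=0$ is stable, the stable values form an interval containing $0$. Let $\alpha_0\in[0,\infty]$ be its supremum. If $0<\alpha_0<\infty$, continuity in $\alpha$ gives

$$Q_{\alpha_0}(\varphi)=\lim_{\beta\uparrow\alpha_0}Q_\beta(\varphi)\ge0\qquad\text{for all }\varphi\in C_c^\infty(M).$$

Hence the interval is closed.

Finally, (4) with $\beta=0$ shows that every stable $u_\alpha$ with $\alpha>0$ is positive. Together with (4), this gives the ordering in (a). ∎

## 4. Proof of (b): the lower bound

Fix $\alpha>0$ and put

$$A=\alpha^{p-1},\qquad w=\frac{u_\alpha}{\alpha},\qquad z=\frac{1-|w|^{p+1}}{p+1}.$$

Then $-\Delta w=A|w|^{p-1}w$. By (3), $|w|\le1$ and $|\nabla w|^2\le2Az$. The radial vector field $X=2p\,w\nabla w$ therefore satisfies

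$$\begin{aligned}
\operatorname{div}X+|X|^2&=2p\Big[(1+2pw^2)|\nabla w|^2-A|w|^{p+1}\Big]\\
&\le2pA\Big[2(1+2p)z-1+(p+1)z\Big]\\
&=-2pA\big[1-(5p+3)z\big].
\end{aligned}$$

For $\varphi\in C_c^\infty(M)$, integration by parts gives

$$0\le\int|\nabla\varphi-\varphi X|^2=\int|\nabla\varphi|^2+\int\big(\operatorname{div}X+|X|^2\big)\varphi^2 .$$

Hence

$$\int|\nabla\varphi|^2\ge2pA\int\big[1-(5p+3)z\big]\varphi^2. \tag{5}$$

On the other hand, Bernoulli's inequality gives

$$p|u_\alpha|^{p-1}=pA\big(1-(p+1)z\big)^{\frac{p-1}{p+1}}\le pA\big[1-(p-1)z\big]. \tag{6}$$

Let $\tau=\frac{p-1}{2(5p+3)}\in(0,\frac12)$. In $Q_\alpha(\varphi)$, bound $\tau\int|\nabla\varphi|^2$ using (5), bound $(1-\tau)\int|\nabla\varphi|^2$ using the definition of $\lambda_1$, and bound the potential using (6). By the choice of $\tau$, the terms containing $z$ cancel, leaving

$$Q_\alpha(\varphi)\ge\big[(1-\tau)\lambda_1-(1-2\tau)pA\big]\int\varphi^2 .$$

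Thus $u_\alpha$ is stable whenever

$$p\alpha^{p-1}\le\frac{1-\tau}{1-2\tau}\,\lambda_1=\Big(1+\frac{p-1}{8(p+1)}\Big)\lambda_1 .$$

Since $\lambda_1>0$, this proves (b) and shows that $\alpha_0>0$. ∎

## 5. Proof of (c): the upper bound

We bound a power of a stable solution in $L^1(B_1)$, uniformly in $\alpha$, and compare this bound with the size of the solution near the pole.

**Choice of exponent.** Put $q=p/(p-1)>1$. The hypothesis of (c) gives

$$n<2+4q+4\sqrt q. \tag{7}$$

For $n\le10$ this follows from $q>1$. For $n\ge11$, inequality (7) reads $\sqrt{n-1}<1+2\sqrt q$. This is equivalent to $4/(p-1)>n-4-2\sqrt{n-1}$, that is, to $p<p_c(n)$.

The larger root of $s^2=p(2s-1)$ is $s_*=p+\sqrt{p(p-1)}$, and the right side of (7) equals $2(p+2s_*-1)/(p-1)$. We can therefore fix $s\in(1,s_*)$ so close to $s_*$ that

$$\kappa:=\frac{s^2}{2s-1}<p,\qquad \sigma:=p+2s-1>\frac{n(p-1)}2. \tag{8}$$

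Now let $u=u_\alpha$ be stable, with $\alpha\ge1$. All constants below are independent of $\alpha$.

**A uniform integral bound.** By (a), $u$ is positive, so by (2) it is decreasing. Fix a nonzero $\eta\in C_c^\infty(B_1)$. Stability gives

$$p\,u(1)^{p-1}\int\eta^2\le\int|\nabla\eta|^2,$$

so $u(1)\le b$ for a constant $b>0$. Thus $h=(u-b)_+$ vanishes outside $B_1$, and $h^s$ is an admissible test function. Multiplying $-\Delta u=u^p$ by $h^{2s-1}$ and integrating by parts, we get

$$\int|\nabla(h^s)|^2=\kappa\int\nabla u\cdot\nabla(h^{2s-1})=\kappa\int u^ph^{2s-1}.$$

Therefore

$$0\ge-Q_\alpha(h^s)=\int_{B_1}G(u),\qquad\text{where}\quad G(y)=y^{p-1}(y-b)_+^{2s-1}\big[(p-\kappa)y-pb\big].$$

The function $G$ is continuous on $[0,\infty)$ and independent of $\alpha$, and $G(y)/y^\sigma\to p-\kappa>0$ as $y\to\infty$. Hence $G(y)\ge\frac12(p-\kappa)y^\sigma-C_1$ for all $y\ge0$. It follows that

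$$\int_{B_1}u^\sigma\le C_2. \tag{9}$$

**Conclusion.** Let $\rho=\frac12\alpha^{-(p-1)/2}<1$. Since $|u'|\le\alpha^{(p+1)/2}$, we have $u\ge\alpha/2$ on $B_\rho$. By (H1) and (H2), $\psi(r)/r$ has a positive lower bound on $(0,1]$, so $\operatorname{vol}(B_\rho)\ge c_1\rho^n$ with $c_1>0$. Then (9) gives

$$C_2\ge\Big(\frac\alpha2\Big)^{\sigma}c_1\rho^n=2^{-\sigma-n}c_1\,\alpha^{\sigma-n(p-1)/2}.$$

The exponent of $\alpha$ is positive by (8). So the stable values of $\alpha$ are bounded, and $\alpha_0<\infty$. This completes the proof of the theorem. ∎
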